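\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\srl}{srl}
\DeclareMathOperator{\rev}{rev}

\title{Stable reflection length is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F55, 20F10, 20F65}

\begin{document}

\begin{abstract}
The stable reflection length of an element of a Coxeter group is the rate
at which the reflection length of its powers grows. We exhibit one
right-angled Coxeter group in which no algorithm can decide whether this
rate is an integer, a rational number or an algebraic number. In the same
group every real number whose binary digits are computable in polynomial
time, for example $\pi$, differs by an integer from a stable reflection
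length. The main tool realizes the least growth rate of arbitrary products
of finitely many elements by the powers of a single element.
\end{abstract}

\maketitle

\section{Introduction}

For an element $w$ of a Coxeter group, write $\|w\|$ for its reflection
length, that is, the least number of conjugates of standard generators
needed to express $w$. This function is subadditive, so one can define
the \emph{stable reflection length}
\begin{equation}
\label{srldef}
\srl(w)=\lim_{N\to\infty}\frac{\|w^N\|}{N}.
\end{equation}

Reflection length is bounded on affine Coxeter groups \cite{McCPet}.
Duszenko \cite{Dus} proved that it is unbounded on all the others, by
pulling back quasimorphisms from word-hyperbolic quotients.
Fournier-Facio, Lotz and Marquis \cite{FLM} then characterized the
elements with $\srl(w)>0$. It remains to understand the values of
(\ref{srldef}). Each term $\|w^N\|$ can be computed by a theorem of
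Dyer \cite{Dye}. The limit is rational in free products of groups of order
two by the work of Avery and Chen \cite{AveChe}, and in all virtually free
Coxeter groups by a theorem of Jaspars \cite{Jas}. Question 1.18 of
\cite{FLM} asks whether it is rational in every Coxeter group.
We show that it can be far from rational, and that its exact value is
beyond the reach of algorithms.

Call $\alpha\in[0,1]$ a \emph{polynomial-time number} if
$\alpha=\sum_{n\ge1}d_n2^{-n}$, where $d_n\in\{0,1\}$ can be computed in
time polynomial in $n$. A \emph{description} of $\alpha$ is a Turing
machine computing the digits $d_n$, together with a polynomial bound for
its running time. Let
$$U=\langle a,b,c\mid a^2,b^2,c^2\rangle,\qquad
W=\bigl(U^5\times(U*U)^2\bigr)*U,$$
where the exponents denote direct powers. Thus $W$ is an irreducible
right-angled Coxeter group with $30$ standard generators.

\begin{theorem}
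\label{maintheorem}
For every polynomial-time number $\alpha$ there exist $w\in W$ and an
integer $k$ such that $\srl(w)=k+\alpha$. Both $w$ and $k$ can be computed
from a description of $\alpha$.
\end{theorem}

The theorem applies to every algebraic number in $[0,1]$. It also applies
to $\pi-3$, since Mahler's irrationality measure \cite{Mah} allows one to
read off the $n$-th digit from an approximation to $O(n)$ binary places.
Its effective form gives the following:

\begin{corollary}
\label{undecidable}
Let $\Omega$ be a set of algebraic numbers containing ${\mathbb Z}$.
No algorithm decides, given $w\in W$, whether $\srl(w)\in\Omega$.
No algorithm decides, given $w\in W$ and an integer $k$, whether
$\srl(w)=k$. The same is true in every Coxeter group having $W$ as
a special subgroup.
\end{corollary}

A random graph on $n$ vertices contains any fixed graph as an induced
subgraph with probability tending to $1$. In this sense the corollary
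covers almost all right-angled Coxeter groups.

There are two steps in the proof of Theorem \ref{maintheorem}.
The first one replaces the powers of one element by products in which
every factor can be chosen freely. For elements $u_1,\ldots,u_m$ of a
Coxeter group put
\begin{equation}
\label{jointrate}
\lambda(u_1,\ldots,u_m)=\lim_{N\to\infty}\frac1N
\min_{i_1,\ldots,i_N}\|u_{i_1}\ldots u_{i_N}\|.
\end{equation}

\begin{theorem}
\label{selection}
Given a right-angled Coxeter group $A$ and elements
$u_1,\ldots,u_m\in A$, one can compute an element
$g\in\bigl(A\times(U*U)\bigr)*U$ and an integer $k$ such that
$\srl(g)=k+\lambda(u_1,\ldots,u_m)$.
\end{theorem}

In the second step we choose the elements $u_i$ so that their most
economical products record runs of a Turing machine. A counting
quasimorphism shows that no other products do better.

Stable lengths with unusual values are known in other settings.
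Stable commutator length is rational in free groups \cite{Cal}, but it can
be transcendental in finitely presented groups \cite{Zhu}, and it takes
all non-negative right-computable values in recursively presented groups
\cite{Heu}. Quantities of the type (\ref{jointrate}) resemble joint
spectral radii, for which undecidability results appear in \cite{BloTsi}
and \cite{DGM}. The use of a direct product of free groups to compare two
records of a computation goes back to Post \cite{Pos} and Mihailova
\cite{Mih}. In their setting an equality has to hold exactly. The limit
(\ref{srldef}) tolerates errors of small density, and we have to show that
errors never pay.

Section \ref{sectionproducts} contains a lower bound for reflection length
in free products and the proof of Theorem \ref{selection}. In Section
\ref{sectionmachines} we encode a Turing machine by a finite family of
elements, compute its rate (\ref{jointrate}), and derive Theorem
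\ref{maintheorem} and Corollary \ref{undecidable}.

All Coxeter groups below are finitely generated. The background needed on
Coxeter groups and on rational relations can be found in \cite{Hum} and
\cite{Ber}.

\section{Reflection length in free products}
\label{sectionproducts}

Reflection length is invariant under conjugation. Hence erasing a factor
$v$ from any place of a product changes the reflection length by at most
$\|v\|$. We will use this without comment.

The following fact is due to Dyer \cite{Dye} for reduced words in
arbitrary Coxeter groups; see also \cite{BGKM}. We need it for words that
are not reduced, so we include the argument.

\begin{proposition}
\label{deletion}
Take any word representing an element $w$ of a right-angled Coxeter group.
Then $\|w\|$ is the least number of letters that must be deleted from this
word to obtain a word representing $1$.
\end{proposition}

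\begin{proof}
We first check that this least number depends only on $w$. It does not
change when two adjacent commuting letters are swapped, and it does not
increase when a pair $ss$ is inserted. Consider the removal of a pair $ss$.
If an optimal deletion erases both of these letters or neither, there is
nothing to do. If it erases exactly one, then the surviving word has the
form $usv$ and represents $1$, so $uv$ represents a reflection. The strong
exchange condition, which holds for words that are not reduced
(\cite{Hum}, Theorem 5.8), lets us delete one letter from $uv$ and
obtain $1$. So the number does not increase in this case either.

Deleting a letter multiplies the element by a reflection, so at least
$\|w\|$ deletions are needed. Conversely, write $w$ as a product of $\|w\|$
words of the form $usu^{-1}$ and delete their middle letters.
\end{proof}

In particular, reflection length is computable, it is additive on direct
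products, and on a free or direct factor it agrees with the reflection
length of that factor.

From now on $y$ denotes the element $abc\in U$. In $U*U$ we write $y$ and
$z$ for its copies in the first and in the second factor. The next formula
is a special case of the computations for universal Coxeter groups in
\cite{Lot}.

\begin{proposition}
\label{powers}
For every integer $n\ne0$ we have $\|y^n\|=|n|+2$.
\end{proposition}

\begin{proof}
We may assume $n>0$. Place the $3n$ letters of $y^n$ on a circle. If a
subword with $2k$ letters represents $1$, then its letters can be paired by
$k$ disjoint chords, each joining equal letters. The chords cut the disc
into $k+1$ regions. The boundary of each region contains at least one of
the $3n$ arcs between consecutive letters. The number of these arcs is
divisible by $3$, because a chord joins positions congruent modulo $3$.
Hence $k+1\le n$, and at least $3n-2k\ge n+2$ letters were deleted.

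For the other inequality let $f(j)$ be the reflection length of the prefix
of length $j$ of $abcabc\ldots$. For $j\ge1$ the prefix of length $3j+1$
begins and ends with $a$. The word between these two letters is the prefix
of length $3j-1$ with the generators cyclically permuted. Thus
$f(3j+2)\le f(3j+1)+1=f(3j-1)+1$. Since $f(2)=2$, we get
$f(3n-1)\le n+1$ and $f(3n)\le n+2$.
\end{proof}

Our lower bounds in free products all come from one observation. It is an
algebraic form of the cutting of planar surfaces used in \cite{AveChe}.

\begin{proposition}
\label{blocks}
Let $A$ and $B$ be right-angled Coxeter groups and let
$w=\xi_1\eta_1\ldots\xi_N\eta_N\in A*B$, where the syllables $\xi_i\in A$
and $\eta_i\in B$ may be trivial. Place the syllables on a circle in this
order. Then the syllables $\xi_i$ can be partitioned into a family
${\mathcal P}$ of nonempty sequences, and the syllables $\eta_i$ into a
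family ${\mathcal Q}$ of nonempty sequences, all called \emph{blocks},
so that:
\begin{enumerate}
\item $|{\mathcal P}|+|{\mathcal Q}|=N+1$.
\item The syllables passed along the circle between two consecutive terms
of a block form a union of blocks.
\item The sum, over all blocks, of the reflection length of the product of
the block is at most $\|w\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write every syllable as a word and delete $\|w\|$ letters as in
Proposition \ref{deletion}. Define the \emph{value} of a sequence of
syllables to be the product of what remains of them.

We keep a cyclic list of sequences, lying alternately in $A$ and in $B$,
such that the product of their values is trivial. Initially the list
consists of the $2N$ single syllables. If it has more than two entries,
then one of them has trivial value, by the normal form theorem for free
products. Declare this entry a block, remove it, and concatenate its two
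neighbors. After $N-1$ steps two entries remain. Both have trivial value,
and we declare them blocks too. This gives (1).

At every stage, the syllables lying between two syllables that are
adjacent in the list form a union of blocks already declared. This
gives (2). Finally, each block has trivial value, so the reflection length
of its product is at most the number of letters deleted from it. Summing
over the blocks gives (3).
\end{proof}

Here is a first application, to be used in Section \ref{sectionmachines}.

\begin{corollary}
\label{breaks}
Let $n_1,\ldots,n_N$ be positive integers and let $\eta_1,\ldots,\eta_N$
belong to the second factor of $U*U$. Then
$$\|y^{n_1}\eta_1\ldots y^{n_N}\eta_N\|\ge
n_1+\ldots+n_N+\#\{i:\eta_i\ne1\}.$$
\end{corollary}

\begin{proof}
Apply Proposition \ref{blocks}. By Proposition \ref{powers} the blocks of
${\mathcal P}$ contribute $\sum n_i+2|{\mathcal P}|$. A nontrivial $\eta_i$
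that forms a block on its own contributes at least $1$. The number of
syllables $\eta_i$ lying in longer blocks is at most
$2(N-|{\mathcal Q}|)=2(|{\mathcal P}|-1)$.
\end{proof}

Now fix $A$ and $u_1,\ldots,u_m$ as in Theorem \ref{selection}, and write
$\lambda=\lambda(u_1,\ldots,u_m)$. The minimum in (\ref{jointrate}) is
subadditive in $N$, so the limit exists and is an infimum. In other words,
every product of $j$ of the elements $u_i$ has reflection length at least
$\lambda j$.

The element $g$ will contain all members of the family. In each copy of
$g$ inside $g^N$ we intend to keep one member and erase the others.
For this to be optimal, all members should be equally expensive to erase,
and there should be no gain from cancelling them in short groups.
We arrange this by adding a coordinate.

\begin{proposition}
\label{normalization}
One can compute an integer $r\ge\lambda+4$ and elements
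$v_1,\ldots,v_{2m}$ of $A\times(U*U)$ with the following properties:
\begin{enumerate}
\item $\|v_i\|=r$ for all $i$.
\item Every product of $j\ge1$ of the elements $v_i$ has reflection length
at least $r+\lambda(j-1)$.
\item For every $N$, some product of $N$ of the elements $v_i$ has
reflection length at most $\lambda N+o(N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu=\max_i\|u_i\|$, so that $\lambda\le\mu$. Put $M=2\mu+2$, $r=M+2$
and $M_i=M-\|u_i\|$. Then $\mu+2\le M_i\le M$. Our elements are
$$(u_i,\;y^{M_i})\qquad\mbox{and}\qquad(u_i,\;z^My^{-M_i}z^{-M}),
\qquad i=1,\ldots,m.$$
Property (1) follows from Proposition \ref{powers}.

For (2) we may assume $j\ge2$. The first coordinate of the product has
reflection length at least $\lambda j$, so it is enough to show that the
second has reflection length at least $r$. The second coordinate is
conjugate to $\xi_1\eta_1\ldots\xi_j\eta_j$, where
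$$\xi_k=y^{(-1)^{\epsilon_k}M_{i_k}},\qquad
\eta_k=z^{(\epsilon_{k+1}-\epsilon_k)M},\qquad\epsilon_k\in\{0,1\},$$
and $k$ is read modulo $j$. Apply Proposition \ref{blocks}. If some block
of ${\mathcal Q}$ has a nontrivial product, then this product is a power of
$z^M$ and contributes at least $M+2=r$. Otherwise, by Proposition
\ref{blocks}(2), the exponents of $z$ between two consecutive terms
$\xi_k,\xi_l$ of a block add up to zero, which means that
$\epsilon_k=\epsilon_l$. So all exponents of $y$ within a block have the
same sign, and the blocks of ${\mathcal P}$ contribute at least
$\sum_kM_{i_k}\ge2(\mu+2)=r$.

For (3) choose $i_1,\ldots,i_N$ realizing the minimum in
(\ref{jointrate}). Cut this sequence into an initial and a final segment so
that the sums $\sigma$ and $\sigma'$ of the numbers $M_{i_k}$ over the two
segments differ by at most $M$. Use elements of the first kind in the
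initial segment and of the second kind in the final one. The second
coordinate of the product is then $y^\sigma z^My^{-\sigma'}z^{-M}$, which
has reflection length at most $2\|z^M\|+\|y^{\sigma-\sigma'}\|\le3r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{selection}]
Take $r$ and $v_1,\ldots,v_n$ from Proposition \ref{normalization}, where
$n=2m$. Let $y$ now denote the element $abc$ of the last free factor of
$\bigl(A\times(U*U)\bigr)*U$. Put $E=2rn+1$ and
$$g=v_1y^{-r}v_2y^{-r}\ldots v_{n-1}y^{-r}v_ny^E.$$
The exponents of $y$ in $g$ add up to $D=E-(n-1)r$. We will show that
$\srl(g)=E+2+\lambda$.

For the upper bound take a product $v_{i_1}\ldots v_{i_N}$ as in
Proposition \ref{normalization}(3). From the $k$-th copy of $g$ in $g^N$
erase all the elements $v_i$ except $v_{i_k}$. This costs at most
$r(n-1)N$. What remains is conjugate to
$v_{i_1}y^{\sigma_1}\ldots v_{i_N}y^{\sigma_N}$, where
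$\sigma_k\ge E-2(n-1)r>0$ and $\sum\sigma_k=DN$. Erasing the powers of $y$
costs at most $DN+2N$. Hence
$$\|g^N\|\le\bigl(r(n-1)+D+2+\lambda\bigr)N+o(N)=(E+2+\lambda)N+o(N).$$

For the lower bound apply Proposition \ref{blocks} to $g^N$, which has $nN$
syllables of each kind. Let $\rho=r-\lambda$, so that $4\le\rho\le r$.
By Proposition \ref{normalization}(2), a block of ${\mathcal P}$ with $j$
terms contributes at least $\rho+\lambda j$. Consider a block of
${\mathcal Q}$ with product $y^\sigma$ in which the syllable $y^E$ occurs
$k$ times. We claim that
\begin{equation}
\label{blockbound}
\|y^\sigma\|\ge\sigma+\rho+(2-\rho)k.
\end{equation}
If $k=0$, then $\sigma\le-r$ and $\|y^\sigma\|\ge\sigma+2r$. If $k=1$,
then $\sigma\equiv1\pmod r$, so $\sigma\ne0$ and
$\|y^\sigma\|\ge\sigma+2$. If $k\ge2$, then
$\rho+(2-\rho)k\le4-\rho\le0$. This proves (\ref{blockbound}).

The numbers $j$, $\sigma$ and $k$, summed over their blocks, give $nN$,
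$DN$ and $N$, respectively. Since there are $nN+1$ blocks in total, we
obtain
$$\|g^N\|\ge\rho(nN+1)+\lambda nN+DN+(2-\rho)N\ge(E+2+\lambda)N.$$
The two bounds agree, and $g$ and $E$ were constructed explicitly.
\end{proof}

\section{Turing machines and counting quasimorphisms}
\label{sectionmachines}

By a \emph{string} we mean a finite sequence of nonzero integers.
To a string $Y=(n_1,\ldots,n_k)$ we assign the element
$$x(Y)=c(ab)^{n_1}c(ab)^{n_2}\ldots c(ab)^{n_k}\in U.$$
This word is reduced, and $x(YY')=x(Y)x(Y')$.

Let $\Sigma$ be a finite alphabet, identified with a set of integers
greater than $2$. A word $X=(n_1,\ldots,n_k)\in\Sigma^*$ determines two
strings, called \emph{packets}:
$$X^+=(1,n_1,\ldots,n_k,2),\qquad X^-=(-2,-n_k,\ldots,-n_1,-1).$$
We have $x(X^-)=c\,x(X^+)^{-1}c$. Therefore $x(X^+)^jx(X^-)^j$ is a
product of two reflections:
\begin{equation}
\label{batch}
\|x(X^+)^jx(X^-)^j\|\le2\qquad\mbox{for all }j.
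\end{equation}

Given a function $p:\Sigma^*\to[0,2]$ and a string $Y$, put
$$\psi_p(Y)=\sum_{X\in\Sigma^*}p(X)\bigl(\#(X^+,Y)-\#(X^-,Y)\bigr),$$
where $\#(Z,Y)$ is the number of occurrences of $Z$ as a consecutive
substring of $Y$. This is a weighted version of the counting
quasimorphisms of Brooks \cite{Bro}. The important point is that the
constants below do not depend on the lengths of the words being counted.

\begin{proposition}
\label{counting}
For all strings $Y$ and $Y'$ we have
$$|\psi_p(YY')-\psi_p(Y)-\psi_p(Y')|\le2\qquad\mbox{and}\qquad
|\psi_p(Y)|\le6\|x(Y)\|.$$
\end{proposition}

\begin{proof}
Distinct occurrences of packets in a string are disjoint, because the
markers $\pm1,\pm2$ appear only at their ends. So at most one occurrence
crosses the junction of $Y$ and $Y'$, which gives the first inequality.

Call the words $x(X^\pm)c$ \emph{patterns}, and note that $x(X^-)c$ is
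$x(X^+)c$ read backwards. For $u\in U$ define $\varphi(u)$ by counting the
patterns in the reduced word of $u$, giving $x(X^\pm)c$ the weight
$\pm p(X)$. Then $\varphi(u^{-1})=-\varphi(u)$ and
$\psi_p(Y)=\varphi(x(Y)c)$.

Two occurrences of patterns that share a letter other than $c$ also share
the whole segment $(ab)^n$ around it, and the markers then force them to
coincide. Hence $\varphi$ is additive up to an error of $2$ on a product of
two words without cancellation. Any $u,v\in U$ can be written as
$u=u_1t^{-1}$ and $v=tv_1$ with $uv=u_1v_1$, all three products being
without cancellation. It follows that
$|\varphi(uv)-\varphi(u)-\varphi(v)|\le6$. Since $\varphi$ vanishes on
involutions, we get $|\varphi(u)|\le6(\|u\|-1)$ for $u\ne1$. Apply this to
$u=x(Y)c$.
\end{proof}

From now on fix a description of a polynomial-time number
$\alpha=\sum d_n2^{-n}$. From it we can construct a deterministic one-tape
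Turing machine, with a known polynomial time bound, that behaves as
follows. Started on the input ${\mathtt t}^n$, where $n\ge1$, it halts in
the state $q_{d_n}$ with the head on the first letter of the output
${\mathtt t}^{n+1}$. The states $q_0$ and $q_1$ have no instructions.

As usual, a \emph{configuration} is a word of tape symbols into which one
state symbol has been inserted in front of the scanned cell. We write $X'$
for the successor of a configuration $X$, if there is one. It is obtained
by changing $X$ next to the state symbol, adding a blank $\square$ at an
end when necessary. Let $I_n$ be the initial configuration with input
${\mathtt t}^n$. A configuration
$\square^iq_d{\mathtt t}^m\square^j$ with $m\ge1$ is called \emph{final of
type} $(d,m)$. Let $\Sigma$ consist of the tape symbols, the states and one
more letter $*$, and put $C_n=*^n$. The reverse of a word $X$ is denoted by
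$\rev X$.

A \emph{move} is one of the following triples of strings, together with its
name. Here $n\ge1$, $d\in\{0,1\}$, and $X$ is a configuration.
$$
\begin{array}{lll}
\mbox{idle}&(\emptyset,\ \emptyset,\ \emptyset)&\\
\mbox{pay}&(\emptyset,\ \emptyset,\ \emptyset)&\\
\mbox{seed}&(C_1^+,\ \emptyset,\ \emptyset)&\\
\mbox{transfer}&(C_n^-,\ \emptyset,\ C_n^+)&\\
\mbox{start}&(C_n^-,\ I_n^+,\ C_n^-)&\\
\mbox{step}&((\rev X')^+,\ X^-,\ \emptyset)&\mbox{if $X$ has a successor}\\
\mbox{copy}&((\rev X)^-,\ X^+,\ \emptyset)&\\
\mbox{finish}_d&(C_m^+,\ X^-,\ \emptyset)&\mbox{if $X$ is final of type $(d,m)$}
\end{array}
$$
One should think of $Z^+$ as producing the word $Z$ and of $Z^-$ as
consuming it. A run of the machine then turns two copies of $C_n$ into one
copy of $C_{n+1}$ and reports the digit $d_n$. This halving is the source
of the weights $2^{-n}$.

The moves with a given name form a rational set, that is, they are the
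outputs of a finite automaton with three output tapes. For steps this holds
because $(\rev X')^+$ and $X^-$ both list their configurations from right
to left, and $X'$ differs from $X$ only locally. The other cases are
immediate. For each name choose such an automaton with one initial vertex,
which no edge enters, and one terminal vertex, which no edge leaves, such
that every edge lies on a path from the first to the second. For idle, pay
and seed use a single edge. Glue all initial and terminal vertices into one
vertex $o$.

The result is a finite directed graph ${\mathcal G}$. Each edge $e$ has a
name and a label $(Y_1(e),Y_2(e),Y_3(e))$, and a path is labelled by
concatenation. Call a loop at $o$ \emph{elementary} if it does not pass
through $o$ in between. The elementary loops spell exactly the moves, and
every path with no interior vertex at $o$ is a subpath of an elementary
loop. Define three functions on edges, with values in $\{0,1\}$:
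\begin{itemize}
\item $s(e)=1$ if and only if $e$ is the seed edge;
\item $t(e)=1$ if and only if $e$ is named $\mbox{finish}_1$ and ends at $o$;
\item $\kappa(e)=1$ if and only if $e$ is the pay edge.
\end{itemize}

Consider an arbitrary sequence of edges $e_1,\ldots,e_N$, which need not be
a path. Let $S$, $T$ and $K$ be the sums of $s$, $t$ and $\kappa$ over the
sequence, and let $(Y_1,Y_2,Y_3)$ be the concatenation of its labels. Let
$J$ be the number of indices $k<N$ such that $e_k$ does not end where
$e_{k+1}$ begins, and put
$$\Delta=\|x(Y_1)\|+\|x(Y_2)\|+\|x(Y_3)\|.$$
The next proposition says that each seed forces $\alpha$ nonzero digits to
be reported on average, up to a loss proportional to the errors.

\begin{proposition}
\label{conservation}
For every sequence of edges we have $T\ge\alpha S-6\Delta-32(J+1)$.
\end{proposition}

\begin{proof}
Let $V_n=\sum_{j\ge n}d_j2^{n-1-j}$. Then
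$$0\le V_n\le1,\qquad V_1=\alpha,\qquad 2V_n=d_n+V_{n+1}.$$
For any configuration $X$, put $P(X)=d+V_m$ if the machine started from $X$
reaches a final configuration of type $(d,m)$, and $P(X)=0$ otherwise.
Thus $P(X')=P(X)$ and $P(I_n)=2V_n$. Define
$p_1,p_2,p_3:\Sigma^*\to[0,2]$ by
$$p_1(C_n)=p_3(C_n)=V_n,\qquad p_1(\rev X)=p_2(X)=P(X),$$
and let all other values be zero. For a triple of strings put
$\Psi=\psi_{p_1}(Y_1)+\psi_{p_2}(Y_2)+\psi_{p_3}(Y_3)$.

Going through the list of moves, we see that $\Psi$ equals $\alpha$ on the
seed, $-d$ on each $\mbox{finish}_d$, and $0$ on all other moves. Moreover,
$\Psi$ is exactly additive on concatenations of moves, since these consist
of whole packets. Hence $\Psi=\alpha S-T$ for every loop at $o$. For a
subpath of an elementary loop, each coordinate of the label contains at
most one packet. So in this case $|\Psi|\le6$ and $|\alpha S-T|\le1$.

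Our sequence is a concatenation of $J+1$ paths. Cut each of them at its
first and last visit to $o$, if there is any. This gives at most $3(J+1)$
pieces. At most $2(J+1)$ of them are subpaths of elementary loops, and the
others are loops at $o$. By Proposition \ref{counting}, each junction of
two pieces changes $\Psi$ by at most $6$. Therefore, for the whole
sequence,
$$|\Psi-(\alpha S-T)|\le6\cdot3(J+1)+7\cdot2(J+1)=32(J+1).$$
The same proposition gives $\Psi\le6\Delta$, and the assertion follows.
\end{proof}

We now turn the edges into group elements. Consider the moves that make up
one run on the input ${\mathtt t}^n$: one transfer, one start, a step and a
copy for each instruction executed, and one finish. Their number and their
lengths are bounded by known polynomials in $n$. After removing cycles with
empty labels, a move of total length $\ell$ is spelled by an elementary loop
with at most $\ell+1$ times as many edges as ${\mathcal G}$ has vertices.
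So we can compute a polynomial $Q$ such that all these moves together can
be spelled with at most $Q(n)$ edges, and then an integer
$$L\ge2+\sum_{n\ge1}2^{-n}Q(n).$$

Assign distinct elements $h_v$ of the second factor of $U*U$ to the
vertices $v$ of ${\mathcal G}$, with $h_o=1$. Let $A=U^5\times(U*U)$. For an
edge $e$ from $v$ to $v'$ define $u_e\in A$ by
$$u_e=\bigl(x(Y_1(e)),\ x(Y_2(e)),\ x(Y_3(e)),\ y^{1-Ls(e)},\
y^{t(e)-32\kappa(e)},\ h_v^{-1}y^{1+\kappa(e)}h_{v'}\bigr).$$
The fourth coordinate demands one seed for every $L$ edges. The fifth
demands one payment for every $32$ nonzero digits. The sixth charges for
the payments and for the places where the sequence fails to be a path.

\begin{proposition}
\label{rate}
The rate {\rm(\ref{jointrate})} of the family of all the elements $u_e$
equals $1+\alpha/(32L)$.
\end{proposition}

\begin{proof}
Consider a product $u=u_{e_1}\ldots u_{e_N}$ and keep the notation
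introduced above. The fourth and fifth coordinates of $u$ are $y^{N-LS}$
and $y^{T-32K}$. The sixth is conjugate to an element of the form treated
in Corollary \ref{breaks}, with exponent sum $N+K$ and with at least $J$
nontrivial syllables $\eta_k$. Hence
\begin{equation}
\label{sixcoordinates}
\|u\|\ge\Delta+|N-LS|+|T-32K|+N+K+J.
\end{equation}
On the other hand, Proposition \ref{conservation} gives
$$32K\ge T-|T-32K|\ge
\frac{\alpha N}{L}-|N-LS|-|T-32K|-6\Delta-32(J+1).$$
Dividing by $32$ and substituting into (\ref{sixcoordinates}), we obtain
$$\|u\|\ge\Bigl(1+\frac{\alpha}{32L}\Bigr)N-1.$$

It remains to find products that nearly attain this bound. Fix $H\ge1$ and
begin with $2^H$ seeds. Then, for $n=1,\ldots,H$ in turn, carry out the run
on the input ${\mathtt t}^n$, repeating each of its moves $2^{H-n}$ times in
a row. In order, these moves are: the transfer and the start with index
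$n$; for each successive non-final configuration $X$ of the run, the step
for $X$ followed by the copy for $X'$; and the finish. At this point
$$T=\sum_{n=1}^Hd_n2^{H-n},\qquad\mbox{so}\qquad
\alpha2^H-1\le T\le\alpha2^H.$$
Append $K=\lfloor T/32\rfloor$ pay edges. By the choice of $L$, we have used
at most $L2^H$ edges. Append idle edges until there are exactly $N=L2^H$.

The resulting sequence is a loop at $o$. The fourth coordinate of its
product $u$ is trivial, the fifth has bounded reflection length, and the
sixth is $y^{N+K}$.

Now look at the first three coordinates. The $2^{H-n+1}$ packets $C_n^+$
produced in $Y_1$ by the seeds or by the preceding finishes are followed
directly by the $2^{H-n+1}$ packets $C_n^-$ coming from the transfers and
the starts. Every other series of equal positive packets is likewise
followed, in its coordinate, by equally many copies of the corresponding
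negative packet. The only exception is the last packet $C_{H+1}^+$ of
$Y_1$, whose reflection length is $O(H)$. The number of series is bounded
by a polynomial in $H$, so by (\ref{batch}) the same is true of $\Delta$.
Consequently, as $H\to\infty$,
$$\|u\|=N+K+o(N)=\Bigl(1+\frac{\alpha}{32L}\Bigr)N+o(N).$$
Since the limit (\ref{jointrate}) exists, this determines it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
For $A=U^5\times(U*U)$ the group $\bigl(A\times(U*U)\bigr)*U$ is $W$.
Apply Theorem \ref{selection} to the elements $u_e$. By Proposition
\ref{rate} we obtain $g\in W$ and an integer $k_0$ with
$\srl(g)=k_0+1+\alpha/(32L)$. Then $w=g^{32L}$ satisfies
$$\srl(w)=32L(k_0+1)+\alpha.$$
The graph ${\mathcal G}$, the integer $L$ and the elements $u_e$ were
computed from the description of $\alpha$, and hence so were $w$ and
$k=32L(k_0+1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{undecidable}]
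Given a Turing machine ${\mathcal T}$, put $d_n=1$ if $n$ is a factorial and
${\mathcal T}$ halts on the empty input within $n$ steps, and $d_n=0$
otherwise. A description of $\alpha=\sum d_n2^{-n}$ can be computed from
${\mathcal T}$. If ${\mathcal T}$ never halts, then $\alpha=0$. If it
halts, then $\alpha$ differs by a rational number from Liouville's number
$\sum_j2^{-j!}$, so it is transcendental. Take $w$ and $k$ from Theorem
\ref{maintheorem}. Each of the conditions $\srl(w)\in\Omega$ and
$\srl(w)=k$ holds exactly when ${\mathcal T}$ does not halt, so neither is
decidable. The last assertion follows because the reflection length of a
Coxeter group restricts to that of any special subgroup (\cite{Dye},
Corollary 1.4).
\end{proof}

\begin{remark}
{\rm
Corollary \ref{undecidable} concerns exact values. Every stable reflection
length is the infimum of the computable sequence $\|w^N\|/N$, and the
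values constructed here are computable real numbers. Our argument does not
decide whether $\srl$ can always be computed to a prescribed precision.
It also relies on commuting non-affine special subgroups, so it says
nothing about word-hyperbolic Coxeter groups.
}
\end{remark}

\end{document}
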